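\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\gera}{\mathfrak{a}}
\newcommand{\gerc}{\mathfrak{c}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand\eps\varepsilon
\newcommand\ph\varphi
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
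\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Effective multiplicative independence of\\ arbitrarily many singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Gun and Tron bounded effectively the discriminants of three distinct singular moduli having a rational product of powers. We give an effective bound for any number of factors, and the bound does not depend on this number: if $x_1^{m_1}\cdots x_k^{m_k}\in\Q^\times$ and exactly~$r$ of the~$x_i$ have the largest discriminant~$\Delta$, then $|\Delta|\ll_\eps r^{6+\eps}$. The proof uses the recent zero-free half-plane for Dirichlet $L$-functions. With classical tools only, we also find the exact growth exponent for the total number of relations: the roughly $X^{3/2}$ singular moduli with $|\Delta|\le X$ satisfy $X^{1+o(1)}$ independent multiplicative relations.
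\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The $j$-invariants of elliptic curves with complex multiplication are known as \textit{singular moduli}. They are algebraic integers. The \textit{discriminant}~$\Delta_x$ of a singular modulus~$x$ is that of the endomorphism ring of the curve, and the $h(\Delta)$ singular moduli of discriminant~$\Delta$ make up one Galois orbit over~$\Q$.

This article is about \textit{rational products}
\begin{equation}
\label{eprod}
x_1^{m_1}\cdots x_k^{m_k}\in\Q^\times,
\end{equation}
where the~$x_i$ are distinct non-zero singular moduli and the~$m_i$ are non-zero integers. By a non-effective theorem of Pila and Tsimerman~\cite{PT17}, minimal multiplicatively dependent tuples of any fixed length are finite in number. Riffaut~\cite{Ri19} solved~\eqref{eprod} for $k=2$. For $k=3$, Fowler~\cite{Fo20,Fo23} treated equal exponents, and Bilu, Gun and Tron \cite[Theorem~1.1]{BGT26} proved that $|\Delta_{x_i}|<10^{10}$ for arbitrary exponents. For additive equations, effective bounds are known in every length~\cite{BK20,Fo26}, and they grow with the length.

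We extend the theorem of Bilu, Gun and Tron to all~$k$, with a bound in which~$k$ does not appear.

\begin{theorem}
\label{thmain}
Let $x_1,\ldots,x_k$ be distinct non-zero singular moduli and $m_1,\ldots,m_k$ non-zero integers satisfying~\eqref{eprod}. Let~$\Delta$ be the largest of their discriminants in absolute value,~$f$ its conductor, and~$r$ the number of~$x_i$ of discriminant~$\Delta$. Then for every $\eps>0$
$$
|\Delta|\le C(\eps)\min\{r^6,\ r^2f^4\}^{1+\eps},
$$
where $C(\eps)$ is effectively computable and depends only on~$\eps$.
\end{theorem}

Nothing is assumed about the other $k-r$ factors. Thus, when $|\Delta|$ is large, any $|\Delta|^{1/6-\eps}$ singular moduli of discriminant~$\Delta$ are multiplicatively independent modulo the group generated by~$\Q^\times$ and \textit{all} the non-zero singular moduli of smaller discriminant. The case $r\le3$ reads as follows.

\begin{corollary}
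One effective absolute constant bounds the discriminants in all the rational products, of whatever length, in which at most three factors have the largest discriminant.
\end{corollary}

We have not computed this constant, so for $k=3$ we do not lower the number $10^{10}$.

The product over a Galois orbit is rational and has $r=h(\Delta)$. Hence the exponent~$6$ cannot be replaced by anything below~$2$. Theorem~\ref{thmain} attains the optimal exponent~$2$ when $f=|\Delta|^{o(1)}$. We expect~$2$ to be the right exponent for all conductors, but we have not been able to prove this.

We do obtain the optimal exponent in the problem of counting all the rational products at once. Let $\calJ(X)$ be the set of non-zero singular moduli with $|\Delta_x|\le X$; it has $\asymp X^{3/2}$ elements. Let $\calR(X)$ be the lattice of functions $\mu\colon\calJ(X)\to\Z$ such that $\prod_x x^{\mu(x)}\in\Q^\times$.

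\begin{theorem}
\label{thrank}
For every $\eps>0$ and all large~$X$ we have
$$
X\log\log X\ll\rk\calR(X)\ll_\eps X^{1+\eps}.
$$
The lower bound holds already for the products equal to~$1$.
\end{theorem}

Products over Galois orbits span a lattice of rank about $X/2$. So there are other rational products, but not many more.

Let~$\Gamma$ be the subgroup of $\bar\Q^\times$ generated by the algebraic units and by the non-zero elements of abelian extensions of~$\Q$. We prove Theorem~\ref{thmain}, and the upper bound in Theorem~\ref{thrank}, with~$\Gamma$ in place of~$\Q^\times$. For a single singular modulus, the corresponding questions about units and $S$-units were answered in~\cite{BHK20,Li21,HMR24}.

\bigskip

Theorem~\ref{thmain} depends on one recent result. It comes from a preprint, accompanied by a Lean formalization, and we use it as a black box.

\begin{theorem}[OpenAI~\cite{OA26}]
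\label{thzero}
No Dirichlet $L$-function vanishes in the half-plane $\mathrm{Re}\,s>7/8$.
\end{theorem}

Any constant below~$1$ would serve instead of $7/8$. Remark~\ref{rclassical} says what remains of Theorem~\ref{thmain} without this input. Theorem~\ref{thrank} does not use it.

The argument of~\cite{BGT26} compares the archimedean sizes of the conjugates. We work at finite places, using the description of the prime divisors of singular moduli due to Gross and Zagier~\cite{GZ85}. Class group characters split~\eqref{eprod} into linear relations, each involving one tower of discriminants $\Delta_0n^2$. A sieve provides many prime divisors of size almost $|\Delta_0n^2|^{1/2}$ at each level of the tower, and we show that two singular moduli seldom share such a divisor. This bounds the number of linear relations (Theorem~\ref{thtower}), and both theorems follow.

\paragraph{Plan of the article}
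Section~\ref{schar} passes from products to linear relations. Section~\ref{scommon} studies common prime divisors, and Section~\ref{ssieve} produces large prime divisors. They are combined in Section~\ref{stower}. Sections~\ref{smain} and~\ref{srank} contain the proofs of Theorems~\ref{thmain} and~\ref{thrank}.

\subsection{Notation and conventions}

Discriminants of orders are negative. We write $\Delta=Df^2$ with~$D$ fundamental, and denote by $\calO_\Delta$ and $\Cl(\Delta)$ the order and its class group. We view~$\bar\Q$ inside~$\C$, with $\sqrt\Delta=i|\Delta|^{1/2}$, and we put $R=\calO_{-3}$. An element of a lattice is \textit{primitive} if it is not divisible in the lattice by an integer bigger than~$1$.

The letters $p,\ell$ stand for primes, and $\omega(n)$ is the number of primes dividing~$n$. For each~$p$ we fix an extension~$\nu_p$ of the $p$-adic valuation to~$\bar\Q$, with $\nu_p(p)=1$. The bound $O_\eps(n^\eps)$ for the number of divisors of~$n$ is used without comment. Implied constants are effective unless we say otherwise.

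\section{Class groups, characters, relations}
\label{schar}

For orders and ring class fields we refer to \cite[\S\S7--11]{Co13}. We have
\begin{equation}
\label{eclass}
h(\Delta)\ll|\Delta|^{1/2}\log|\Delta|,
\end{equation}
and $\Cl(\Delta)$ has at most $2^{\omega(\Delta)}$ real characters. Let~$x$ have discriminant~$\Delta$ and CM field $K=\Q(\sqrt\Delta)$. Then $K(x)$ is Galois over~$\Q$, and $\Gal(K(x)/K)\cong\Cl(\Delta)$. The elements of $\Gal(K(x)/\Q)$ outside this subgroup are involutions, so they act on it by inversion.

Fix $\Delta_0=Dc^2$ and $K=\Q(\sqrt D)$. We say that a singular modulus~$y$ has \textit{level}~$n$ if $\Delta_y=\Delta_0n^2$. Then $y=j(\Lambda)$ for an invertible ideal~$\Lambda$ of $\calO_{\Delta_0n^2}$. The ideal $\tilde\Lambda=\calO_{\Delta_0}\Lambda$ contains~$\Lambda$ with index~$n$, and we denote its class by $[y]\in\Cl(\Delta_0)$. There is a homomorphism $\theta\mapsto[\theta]$ from $\Gal(\bar\Q/K)$ onto $\Cl(\Delta_0)$ such that
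$$
[y^\theta]=[\theta][y]
$$
at every level. Through it, characters of $\Cl(\Delta_0)$ become Galois characters.

A character~$\chi$ of $\Cl(\Delta_0)$ is \textit{primitive} if it does not come from a proper divisor of~$c$. The ring class fields of conductors~$c$ and~$f$ intersect in the one of conductor $\gcd(c,f)$. Hence a primitive~$\chi$ can be trivial on the stabilizer of a singular modulus of discriminant $Df^2$ only if $c\mid f$. For the same reason, each character of $\Cl(\Delta)$ comes from a unique primitive character of a unique $\Cl(\Delta_0)$ with $\Delta=\Delta_0n^2$.

Let~$\bar\Z$ be the ring of algebraic integers, and let $\langle\xi\rangle$ denote the image of $\xi\in\bar\Q^\times$ in the vector space $\calV=(\bar\Q^\times/\bar\Z^\times)\otimes\C$. For $\Delta_0\ne-3$ and a character~$\chi$ of $\Cl(\Delta_0)$ put
$$
e(\chi,n)=\sum_{\text{$y$ of level $n$}}\chi([y])\langle y\rangle\in\calV .
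$$
For a function~$\mu$ on the singular moduli put
$$
\hat\mu(\chi,n)=\sum_{\text{$y$ of level $n$}}\mu(y)\bar\chi([y]).
$$

\begin{proposition}
\label{pproj}
Let~$\mu$ be a finitely supported integer-valued function on the non-zero singular moduli, with $\prod_y y^{\mu(y)}\in\Gamma$. Then every primitive non-real character~$\chi$ of $\Cl(\Delta_0)$ satisfies
$$
\sum_{n\ge1}\frac{\hat\mu(\chi,n)}{h(\Delta_0n^2)}\,e(\chi,n)=0 .
$$
\end{proposition}

\begin{proof}
We have $\sum_y\mu(y)\langle y\rangle=\langle\xi\rangle$ with~$\xi$ in an abelian extension of~$\Q$. Let~$G$ be the Galois group of a large enough finite extension of~$K$, and apply to this equality the linear map
$$
\Pi\langle\zeta\rangle=\frac1{|G|}\sum_{\theta\in G}\chi([\theta])\langle\zeta^\theta\rangle .
$$
If~$y$ has level~$n$ then $\Pi\langle y\rangle=\bar\chi([y])e(\chi,n)/h(\Delta_0n^2)$. We must show that~$\Pi$ kills the remaining terms. Note that $\Pi\langle\zeta\rangle=0$ unless~$\chi$ is trivial on the stabilizer of~$\zeta$. Since~$\chi$ is primitive, this takes care of the other singular moduli with CM field~$K$.

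If $\Pi\langle\xi\rangle\ne0$ then~$\chi$ factors through $\Gal(K(\xi)/K)$. As $K(\xi)$ is abelian over~$\Q$, the action of $\Gal(K/\Q)$ fixes~$\chi$. But this action takes~$\chi$ to $\chi^{-1}$, so~$\chi$ is real, a contradiction.

Finally, let~$y$ have CM field $K'\ne K$. If $\Pi\langle y\rangle\ne0$ then~$\chi$ factors through $H=\Gal(KK'(y)/K)$. This is a subgroup of $\Gal(K'(y)/\Q)$ not contained in $\Gal(K'(y)/K')$. The elements of~$H$ outside the latter group are involutions and generate~$H$. So~$\chi$ is real, again a contradiction.
\end{proof}

The last step is a variant of the familiar argument on intersections of ring class fields, which goes back to Andr\'e and Edixhoven; see \cite[Section~2]{BGT26}.

\section{Common prime divisors}
\label{scommon}

In this section, except in Corollary~\ref{csmall}, we assume that $p\ge5$ and $p\equiv2\bmod3$.

\subsection{Supersingular reduction}

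For a singular modulus~$y$ let~$E_y$ be a model with good reduction at~$\nu_p$, and~$\bar E_y$ its reduction over $\bar{\mathbb F}_p$. The curve~$\bar E_0$ is supersingular. Its Frobenius~$\pi$ satisfies $\pi^2=-p$ and $\pi\beta=\bar\beta\pi$ for $\beta\in R$. The maximal order $\calM=\mathrm{End}(\bar E_0)$ contains $R+R\pi$ with index~$3$, so it lies in $(\sqrt{-3})^{-1}(R+R\pi)$. Since its elements have integral norm, we find, after replacing~$\pi$ by~$-\pi$ if necessary,
$$
\calM=\bigl\{(\sqrt{-3})^{-1}(\beta+\gamma\pi):\ \beta,\gamma\in R,\ \beta+\gamma\equiv0\bmod\sqrt{-3}\bigr\}.
$$
Hence the Gross lattice $\calS=\{\phi-\bar\phi:\phi\in\calM\}$ consists of the elements
\begin{equation}
\label{elambda}
\lambda(t,\alpha)=(\sqrt{-3})^{-1}(t+2\alpha\pi),\qquad t\in\Z,\quad\alpha\in R,\quad t\equiv\alpha\bmod\sqrt{-3}.
\end{equation}
The norm of $\lambda(t,\alpha)$ is $(t^2+4p|\alpha|^2)/3$. The primitive vectors of~$\calS$ of norm~$|\Delta|$ are the images of~$\sqrt\Delta$ under the optimal embeddings of~$\calO_\Delta$ in~$\calM$.

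Whenever $\nu_p(y)>0$ we fix an isomorphism $\bar E_y\cong\bar E_0$, and we let $\lambda_y\in\calM$ be the reduction of the endomorphism~$\sqrt{\Delta_y}$ of~$E_y$. The following is classical.

\begin{proposition}
\label{pdeuring}
Let $\Delta\ne-3$ satisfy $(\Delta/p)=-1$, and let~$y$ run over the singular moduli of discriminant~$\Delta$ with $\nu_p(y)>0$.
\begin{enumerate}
\item
The element $\lambda_y=\lambda(t,\alpha)$ is primitive in~$\calS$, and
$$
3|\Delta|=t^2+4pm,\qquad m=|\alpha|^2\ge1.
$$
Changing the isomorphism multiplies~$\alpha$ by an arbitrary cube root of unity.
\item
The element~$\lambda_y$ determines~$y$. If $\lambda\in\calS$ is primitive of norm~$|\Delta|$, then one of $\pm\lambda$ equals~$\lambda_y$ for some~$y$ and some choice of the isomorphism.
\item
We have $\nu_p(y)=3(1+\nu_p(\alpha))$.
\end{enumerate}
\end{proposition}

Items~1 and~2 are Deuring's reduction and lifting theorems; see \cite[Chapter~13]{La87}, \cite[Proposition~2.7]{GZ85}, and~\cite{LV15} for non-maximal orders. The lifting is unique because~$\calO_\Delta$ is maximal at~$p$, and the sign is dictated by the action on the tangent space. For item~3, let~$W$ be the ring of Witt vectors of $\bar{\mathbb F}_p$. By \cite[Proposition~2.3]{GZ85},
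$$
\nu_p(y)=\frac12\sum_{i\ge1}\#\mathrm{Isom}_{W/p^i}(E_y,E_0).
$$
By \cite[Proposition~3.3]{Gr86}, the endomorphism ring of~$E_0$ over $W/p^i$ is $R+p^{i-1}\calM$. So the $i$th term of the sum is~$6$ if $p^{i-1}\mid\alpha$, and~$0$ otherwise.

\begin{corollary}
\label{csmall}
If $y\ne0$, and~$p$ is any prime with $\nu_p(y)>0$, then $p\le3|\Delta_y|$.
\end{corollary}

\begin{proof}
Let $p>3|\Delta_y|$. If $p\equiv2\bmod3$ then~$\bar E_y$ is supersingular, so $(\Delta_y/p)=-1$, and item~1 is contradicted. If $p\equiv1\bmod3$ then~$\bar E_y$ is ordinary with endomorphism ring~$R$. Since~$p$ does not divide the conductor, $\Delta_y=-3$ and $y=0$.
\end{proof}

\subsection{Pairs of singular moduli}

Fix $\Delta_0\ne-3$ and put
$$
Y=|\Delta_0|^{1/2},\qquad N_0=3|\Delta_0| .
$$
For each $\sigma\in\Cl(\Delta_0)$ choose an ideal~$\gerc$ in the class~$\sigma^{-1}$, with a basis $z_1,z_2$ such that $z_1\bar z_2/\Nm\gerc=(b+\sqrt{\Delta_0})/2$ for some $b\in\Z$. Then
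$$
Q_\sigma(u_1,u_2)=|u_1z_1+u_2z_2|^2/\Nm\gerc=au_1^2+bu_1u_2+cu_2^2
$$
is a primitive form of discriminant~$\Delta_0$.

Let $\gamma\colon\Z^2\to R$ be a linear map taking the standard basis to $\gamma_1,\gamma_2$. Define integers $v=v(\gamma)$ and $s=s_\sigma(\gamma)$ by
$$
\gamma_1\bar\gamma_2=\frac{B-v\sqrt{-3}}2,\qquad s=2a|\gamma_2|^2+2c|\gamma_1|^2-bB .
$$
Then $\pm v$ is the determinant of~$\gamma$, and the quadratic form $|\gamma|^2$ satisfies
\begin{equation}
\label{epencil}
\disc(Q_\sigma-T|\gamma|^2)=\Delta_0+2sT-3v^2T^2 .
\end{equation}
In particular,~$s$ can be computed in any basis of~$\Z^2$.

In the next two propositions $y,y'$ have levels $n,n'$ and positive valuation at~$p$, where $(\Delta_0/p)=-1$ and $p\nmid nn'$. We write $\sigma=[y'][y]^{-1}$, and we denote by $t,\alpha,m$ and $t',\alpha',m'$ the data of Proposition~\ref{pdeuring}. Thus
\begin{equation}
\label{etm}
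N_0n^2-t^2=4pm,\qquad N_0n'^2-t'^2=4pm' .
\end{equation}

\begin{proposition}
\label{ppair}
There is a linear map $\gamma\colon\Z^2\to R$, with $p|\gamma|^2\le3nn'Q_\sigma$ as quadratic forms, whose invariants $v,s$ satisfy
\begin{equation}
\label{epair}
n't-nt'=2pv,\qquad 4mm'=s^2-N_0v^2,\qquad tv=sn-2mn' .
\end{equation}
\end{proposition}

\begin{proof}
Write $y=j(\Lambda)$ and $y'=j(\Lambda')$ with $\tilde\Lambda=\gerc\tilde\Lambda'$. For $z\in\gerc$ we have $nz\Lambda'\subset n\tilde\Lambda\subset\Lambda$. So multiplication by~$nz$ is a homomorphism $E_{y'}\to E_y$. Comparing covolumes, we see that its degree is $nn'|z|^2/\Nm\gerc$. Its dual is therefore multiplication by $n'\bar z/\Nm\gerc$. Reducing these homomorphisms, we get a linear map
$$
\phi=(\sqrt{-3})^{-1}(\beta+\gamma\pi)\colon\Z^2\to\calM,\qquad|\beta|^2+p|\gamma|^2=3nn'Q_\sigma,
$$
where $\beta,\gamma\colon\Z^2\to R$ are linear. Its values $\phi_1,\phi_2$ on the standard basis satisfy
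$$
2\phi_1\bar\phi_2=nn'b+n'\lambda_y,\qquad2\bar\phi_2\phi_1=nn'b+n\lambda_{y'} .
$$
The components of these equations in $\Q(\sqrt{-3})$ are
\begin{align*}
2(\beta_1\bar\beta_2+p\gamma_1\bar\gamma_2)&=3nn'b-n't\sqrt{-3},\\
2(\beta_1\bar\beta_2+p\bar\gamma_1\gamma_2)&=3nn'b-nt'\sqrt{-3}.
\end{align*}
With $u=v(\beta)$ this gives $n't=u+pv$ and $nt'=u-pv$, whence the first equation in~\eqref{epair}.

The form $|\beta|^2$ has discriminant $-3u^2$, so~\eqref{epencil} yields
$$
-3u^2=9(nn')^2\Delta_0+6nn'ps-3p^2v^2 .
$$
As $u^2-p^2v^2=nn'tt'$, this means that $N_0nn'-tt'=2ps$. The other two equations now follow from~\eqref{etm} and the identities
\begin{align*}
(N_0n^2-t^2)(N_0n'^2-t'^2)&=(N_0nn'-tt')^2-N_0(n't-nt')^2,\\
t(n't-nt')&=n(N_0nn'-tt')-n'(N_0n^2-t^2).\qedhere
\end{align*}
\end{proof}

We call the pair \textit{degenerate} if $n't=nt'$, that is, if $v=0$.

\begin{proposition}
\label{pdegen}
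Let the pair be degenerate, and assume that
\begin{equation}
\label{ecoprime}
\text{$3\nmid t$, and no prime~$\ell$ satisfies both $\ell\mid t$ and $\ell^2\mid m$.}
\end{equation}
Then $\kappa=n'/n$ is an integer and $m'=\kappa^2m$. Moreover, there are a primitive $\beta\in R$ and an integral ideal~$\gera$ of~$\calO_{\Delta_0}$ in the class~$\sigma$ such that
$$
\alpha'=\kappa\alpha\bar\beta/\beta,\qquad|\beta|^2=\kappa\,\Nm\gera,\qquad\text{$\Nm\gera$ is an odd divisor of~$m$}.
$$
Given $p$, $y$ and~$\kappa$, the ideal $\beta R$ determines~$y'$.
\end{proposition}

\begin{proof}
We have $t'=\kappa t$, and $m'=\kappa^2m$ by~\eqref{etm}. So~\eqref{ecoprime} forces $\kappa\in\Z$.

Since $v=0$, the map~$\gamma$ of the previous proof kills a primitive vector of~$\Z^2$. The corresponding isogeny $E_{y'}\to E_y$ has degree prime to~$p$, because $(\Delta_0/p)=-1$. Its reduction lies in $\calM\cap\Q(\sqrt{-3})=R$; write it as $d\beta$ with $d\in\Z$ and $\beta\in R$ primitive. Reduction is bijective on the $d$-torsion, so the isogeny is divisible by~$d$. We obtain an isogeny $E_{y'}\to E_y$ with reduction~$\beta$ and degree~$|\beta|^2$.

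It commutes with complex multiplication, so $\beta\lambda_{y'}=\kappa\lambda_y\beta$, which gives the formula for~$\alpha'$. After scaling, the isogeny is induced by an inclusion $\Lambda'\subset\Lambda$ of index~$|\beta|^2$. Then $\gera=\tilde\Lambda'\tilde\Lambda^{-1}$ is integral, lies in~$\sigma$, and has norm $[\tilde\Lambda:\tilde\Lambda']=|\beta|^2/\kappa$.

As~$\beta$ is primitive, $|\beta|^2$ is odd and $\beta=(\sqrt{-3})^i\beta_0$, with $i\in\{0,1\}$ and~$\beta_0$ coprime to~$\bar\beta_0$. From $\alpha'\in R$ we get $\beta_0\mid\kappa\alpha$, and hence $|\beta_0|^2\mid\kappa m$. If $i=1$ then~\eqref{elambda} gives $\kappa t\equiv\alpha'\equiv-\kappa\alpha\equiv-\kappa t\bmod\sqrt{-3}$, so $3\mid\kappa$. In both cases $|\beta|^2\mid\kappa m$, that is, $\Nm\gera\mid m$.

Multiplying~$\beta$ by a unit multiplies $\bar\beta/\beta$ by a cube root of unity. So the last claim follows from Proposition~\ref{pdeuring}.
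\end{proof}

\subsection{Counting linear maps}

\begin{lemma}
\label{lmaps}
Let $V\ge1$ and $v\ne0$, and let~$g$ be a squarefree divisor of~$v$ composed of primes $\equiv1\bmod3$. The number of linear maps $\gamma\colon\Z^2\to R$ with
$$
|\gamma|^2\le(V/Y)Q_\sigma,\qquad v(\gamma)=v,\qquad g\mid s_\sigma(\gamma)
$$
is $O\bigl(4^{\omega(g)}(V/g)\log2V\bigr)$.
\end{lemma}

\begin{proof}
Let $\ell\mid g$. As $\ell\mid v$, there is a basis $e_1,e_2$ of~$\Z^2$ with $\gamma(e_2)\in\ell R$. In this basis $s\equiv2Q_\sigma(e_2)|\gamma(e_1)|^2\bmod\ell$. So either~$\gamma$ kills modulo~$\ell$ one of the at most two isotropic lines of~$Q_\sigma$, or its image lies in one of the two prime ideals of~$R$ above~$\ell$. In the former case~$\gamma$ extends, with values in~$R$, to the overlattice of index~$\ell$ determined by that line.

Fix one of these at most four possibilities for each $\ell\mid g$. This fixes a factorization $g=g_1g_2$, a lattice $L\supset\Z^2$ of index~$g_1$, and $\xi\in R$ with $|\xi|^2=g_2$, such that $\gamma'=\gamma/\xi$ maps~$L$ into~$R$. The image has index $|v|/g$, and $|\gamma'|^2\le Q'=(V/Yg_2)Q_\sigma$. The covolume of~$L$ with respect to~$Q'$ is $V/2g$. Hence~$L$ has a basis $e_1',e_2'$ for which $A=Q'(e_1')$ and $C=Q'(e_2')$ satisfy $A\le C$ and $AC\ll(V/g)^2$.

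Write $\gamma'(e_1')=d\gamma_0$ with $d\ge1$ and~$\gamma_0$ primitive; then $1\le d|\gamma_0|\le\sqrt A$. The index of the image being fixed, $\gamma'(e_2')$ lies on one of two lines parallel to~$\gamma_0$. It has modulus at most~$\sqrt C$, which leaves $O(\sqrt C/|\gamma_0|)$ choices. The total is
$$
\ll\sum_{d\le\sqrt A}\ \sum_{0<|\gamma_0|\le\sqrt A/d}\frac{\sqrt C}{|\gamma_0|}\ll\sqrt{AC}\log2A\ll\frac Vg\log2V .\qedhere
$$
\end{proof}

\section{Large prime divisors}
\label{ssieve}

We say that a fundamental discriminant~$D$ is \textit{$\eta$-balanced at~$N$} if either $D=-3$, or
$$
\Biggl|\sum_{\substack{u\le\ell<u'\\ \ell\equiv2\bmod3}}\frac{(D/\ell)}\ell\Biggr|\le\frac1{\log N}\qquad\text{whenever $N^\eta\le u<u'\le N$}.
$$

\begin{proposition}
\label{psieve}
For every sufficiently small $\delta>0$ there is $\eta>0$ with the following property. Let $\Delta=Df^2$, let $N=3|\Delta|$ be large in terms of~$\delta$, and let~$D$ be $\eta$-balanced at~$N$. Then at least $\sqrt N(\log N)^{-3}$ integers $t\in(0,\sqrt N)$ satisfy $N-t^2=4pm$, where
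\begin{enumerate}
\item
$p\equiv2\bmod3$ is a prime not dividing~$N$, and $p\ge N^{1/2-2\delta}$;
\item
either $m=m_0$, or $m=4m_0$ and~$t$ is odd; here~$m_0$ is squarefree and prime to~$N$, and its prime factors are $\equiv1\bmod3$ and at least~$N^\eta$.
\end{enumerate}
\end{proposition}

For $D=-3$ the effectivity of ``large'' relies on Theorem~\ref{thzero}. The proposition is proved in Subsection~\ref{ssproofsieve}. We first check its hypothesis and set up the sieve.

\subsection{Balanced discriminants}

\begin{lemma}
\label{lbalanced}
Let $\eps,\eta>0$.
\begin{enumerate}
\item
\label{iall}
By Theorem~\ref{thzero}, if~$N$ is large in terms of~$\eta$, then every~$D$ with $|D|\le N$ is $\eta$-balanced at~$N$.
\item
\label{imost}
Independently of Theorem~\ref{thzero}, all but $O_{\eps,\eta}(X^\eps)$ of the~$D$ with $|D|\le X$ are $\eta$-balanced at every $N\in[X^\eps,3X]$.
\end{enumerate}
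\end{lemma}

\begin{proof}
Let $D\ne-3$. It suffices to bound $\sum\psi(\ell)/\ell$, where~$\psi$ is the primitive character inducing $(D/\cdot)$ or $(-3D/\cdot)$. Both characters are non-principal, of conductor at most $3|D|$.

Theorem~\ref{thzero} and the explicit formula \cite[Chapters~19, 20]{Da00} give
$$
\sum_{\ell\le u}\psi(\ell)\log\ell\ll u^{7/8}\log^2(u|D|).
$$
By partial summation our sums are $O(N^{-\eta/8}\log^2N)$. This proves item~\ref{iall}.

For item~\ref{imost} we use the standard device of applying the large sieve to a high power. Cover $[X^{\eps\eta},3X]$ by $O(\log^3X)$ consecutive intervals $I=[U,U+U/\log^2X)$, and put $j=\lceil2/(\eps\eta)\rceil$. The large sieve \cite[Theorem~7.13]{IK04} gives
$$
\sum_{q\le3X}\ \sum_{\substack{\psi\bmod q\\ \text{primitive}}}\Bigl|\sum_{\ell\in I}\frac{\psi(\ell)}\ell\Bigr|^{2j}\ll_j(X^2+U^j)\Bigl(\sum_{\ell\in I}\frac1{\ell^2}\Bigr)^j\ll_j1 .
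$$
So, apart from $O_j((\log X)^{10j+3})$ characters, the sum over each~$I$ has modulus at most $(\log X)^{-5}$. The sum over a part of~$I$ is trivially $O((\log X)^{-2})$. Hence so is the sum over any subinterval of $[X^{\eps\eta},3X]$. Each exceptional character arises from at most two~$D$.
\end{proof}

\subsection{A sieve in two steps}

\begin{lemma}
\label{lsieve}
Let $\varrho\in\{1/2,1\}$ and $0<\delta<1/20$, and put $w=x^{2\eta}$, $z=x^{\varrho-3\delta}$. Let~$\calA$ be a finite sequence of integers prime to~$6$. For squarefree~$d$ prime to~$6$, write the number of terms divisible by~$d$ as $g(d)H+r_d$, where~$g$ is multiplicative and $0\le g(\ell)\le2/\ell$. Assume that
\begin{gather}
\label{elevel}
\sum_{d\le x^{\varrho-\delta}}|r_d|\le H(\log x)^{-3},\\
\label{ehalf}
\sum_{\substack{u\le\ell<u'\\ \ell\equiv2\bmod3}}g(\ell)\le\frac12\log\frac{\log u'}{\log u}+O\Bigl(\frac1{\log u}\Bigr)\qquad(w\le u<u'\le z).
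\end{gather}
Call a term a \emph{survivor} if it has no prime factor below~$w$, and no prime factor $\equiv2\bmod3$ below~$z$. If~$\eta$ is small in terms of~$\delta$, and~$x$ is large in terms of $\delta,\eta$, then the number of survivors is
$$
\gg(\delta\eta)^{1/2}HP_1,\qquad P_1=\prod_{5\le\ell<w}(1-g(\ell)),
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let~$P_2$ be the product of $1-g(\ell)$ over the primes $\ell\equiv2\bmod3$ in $[w,z)$. We have $P_1\gg(\log x)^{-2}$, and $P_2\gg\eta^{1/2}$ by~\eqref{ehalf}.

Let~$\calA'$ consist of the terms without prime factors below~$w$. Let $d<x^{\varrho-2\delta}$ be a squarefree product of primes occurring in~$P_2$. By the fundamental lemma of the sieve \cite[Lemma~6.3]{IK04}, used with level~$x^\delta$, the number of terms of~$\calA'$ divisible by~$d$ is
$$
g(d)HP_1\bigl(1+O(e^{-\delta/(2\eta)})\bigr)+O\Bigl(\sum_{d'}|r_{dd'}|\Bigr),
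$$
where $d'\le x^\delta$ is composed of primes below~$w$. Since $\sum_dg(d)\le P_2^{-1}$, these errors add up to
$$
O\bigl(\eta^{-1}e^{-\delta/(2\eta)}HP_1P_2+H(\log x)^{-3}\bigr).
$$

Now apply to~$\calA'$ Iwaniec's half-dimensional sieve (\cite{Iw76}, \cite[Theorem~11.13]{FI10}) with level $z^s=x^{\varrho-2\delta}$. Under~\eqref{ehalf} it bounds the number of survivors from below by $HP_1P_2(F(s)+o(1))$ minus the sum of the errors, where
$$
F(s)=\Bigl(\frac{e^\gamma}{\pi s}\Bigr)^{1/2}\int_1^s\frac{du}{\sqrt{u(u-1)}}\qquad(1\le s\le3)
$$
and~$\gamma$ is Euler's constant. Here $1+\delta\le s\le2$, so $F(s)\gg\delta^{1/2}$. For small~$\eta$ and large~$x$ the errors are less than half of the main term.
\end{proof}

\subsection{Proof of Proposition~\ref{psieve}}
\label{ssproofsieve}

Put $x=\sqrt N$, so that $w=N^\eta$. Let $\eta\le\delta$ be as in Lemma~\ref{lsieve}.

\subsubsection{The case $D\ne-3$}

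We have $N\equiv0,1\bmod4$. If $N\equiv1\bmod8$, put $b=4$ and choose an odd~$t_0$ with $t_0^2\equiv N-16\bmod32$. Otherwise put $b=1$ and choose~$t_0$ with $t_0^2\equiv N-4\bmod8$. We may assume that $3\nmid t_0$. The terms of the sequence
$$
\calA=\Bigl(\frac{N-t^2}{4b}:\ 0<t<x,\ t\equiv t_0\bmod48\Bigr)
$$
are odd and $\equiv2\bmod3$. Take $\varrho=1$, $H=x/48$ and $g(\ell)=(1+(N/\ell))/\ell$. Then $|r_d|\le2^{\omega(d)}$, which gives~\eqref{elevel}. For $\ell\equiv2\bmod3$ we have $g(\ell)=(1-(\Delta/\ell))/\ell$. So~\eqref{ehalf} follows from Mertens' theorem modulo~$3$ and the hypothesis on~$D$; the primes dividing~$f$ contribute only $O(w^{-1}\log N)$. Thus there are $\gg_\delta x(\log x)^{-2}$ survivors.

We discard the survivors having a prime factor $\ell\mid N$. For them $\ell\mid t$ and $\ell\ge w$, so their number is $O(xw^{-1}\log N)$. We also discard the remaining survivors divisible by some~$\ell^2$. The primes $w\le\ell\le N^{1/3}$ account for $O(x/w+N^{1/3})$ of them. If $\ell>N^{1/3}$ then $N=t^2+d\ell^2$ with $0<d<N^{1/3}$, and each~$d$ allows $N^{o(1)}$ solutions. All these losses are negligible.

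A survivor has an odd number of prime factors $\equiv2\bmod3$, each at least~$z$. Since $z^3>N$, there is exactly one. It is the required~$p$.

\subsubsection{The case $D=-3$}

Now $x=3f$ is an integer, and $t=2p-x$ gives $N-t^2=4p(x-p)$. We adapt Iwaniec's treatment of shifted primes represented by a quadratic form~\cite{Iw72}. Put $b=1$ if~$x$ is even and $b=4$ if~$x$ is odd, and let
$$
\calA=\Bigl(\frac{x-p}b:\ \frac x2<p<x,\ p\equiv2\bmod3,\ p\equiv x-b\bmod8\Bigr).
$$
The terms are odd, prime to~$N$, and $\equiv1\bmod3$. Take $\varrho=1/2$ and $H=\frac18\int_{x/2}^xdu/\log u$. Put $g(\ell)=1/(\ell-1)$ for $\ell\nmid x$, and $g(\ell)=0$ for $\ell\mid x$. Then~\eqref{ehalf} follows from Mertens' theorem. Inequality~\eqref{elevel} is the Bombieri--Vinogradov theorem; it is effective once Theorem~\ref{thzero} has excluded exceptional zeros. Since $P_1\gg x/(\ph(x)\eta\log x)$, the number of survivors is
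\begin{equation}
\label{esurv}
\gg(\delta/\eta)^{1/2}\,\Xi,\qquad\Xi=\frac x{\ph(x)}\cdot\frac x{\log^2x}.
\end{equation}

A survivor has an even number of prime factors $\equiv2\bmod3$, counted with multiplicity. As $z^4>x$, this number is~$0$ or~$2$. In the latter case the survivor is $d\ell_1\ell_2$, where $z\le\ell_1\le\sqrt x$, and $d\le x^{6\delta}$ is composed of primes $\equiv1\bmod3$ not less than~$w$. For fixed $d,\ell_1$, the upper bound sieve for prime pairs \cite[Theorem~3.12]{HR74} shows that the number of primes~$\ell_2$ for which $x-bd\ell_1\ell_2$ is a positive prime is
$$
\ll\frac{xd\ell_1}{\ph(xd\ell_1)}\cdot\frac x{d\ell_1\log^2x}\ll\frac\Xi{d\ell_1}.
$$
By Mertens' theorem $\sum1/\ell_1\ll\delta$ and $\sum1/d\ll(\delta/\eta)^{1/2}$. So these survivors number $O(\delta(\delta/\eta)^{1/2}\Xi)$. The constants here and in~\eqref{esurv} are absolute for large~$x$. Hence, for small~$\delta$, at least half of the survivors have no prime factor $\equiv2\bmod3$. Only $O(x/w)$ of them fail to be squarefree. The others provide the required~$t$, with $m=x-p$. \qed

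\section{Linear relations in a tower}
\label{stower}

For a character~$\chi$ of $\Cl(\Delta_0)$, let $d(\chi,M)$ be the dimension of the space of linear relations among the vectors $e(\chi,n)$, $1\le n\le M$.

\begin{theorem}
\label{thtower}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $\Delta_0\ne-3$ and $M\ge1$. Assume that the fundamental discriminant of~$\Delta_0$ is $\eta$-balanced at $3|\Delta_0|n^2$ for every $n\le M$. Then
\begin{equation}
\label{etower}
\sum_\chi d(\chi,M)\ll_\eps M^2|\Delta_0|^\eps,
\end{equation}
the sum being over all the characters of $\Cl(\Delta_0)$.
\end{theorem}

The rest of the section is devoted to the proof. We keep the notation $Y,N_0$ of Section~\ref{scommon} and write $h=h(\Delta_0)$. The sum in~\eqref{etower} is at most $hM$. By~\eqref{eclass}, we may therefore assume that~$Y$ is large and $M<Y^{1-\eps}$. We may also assume that~$\eps$ is small. Put $\delta=\eps/20$ and take~$\eta$ from Proposition~\ref{psieve}. We write $A\lessapprox B$ if $A\ll_{\eps,\xi}Y^\xi B$ for every $\xi>0$.

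\subsection{A matrix of valuations}

For $n\le M$ let~$T_n$ be the set of integers~$t$ given by Proposition~\ref{psieve} for $\Delta=\Delta_0n^2$. Each~$t$ comes with its own $p$, $m$ and~$m_0$. From $p\ge(nY)^{1-4\delta}$ and $n\le M<Y^{1-\eps}$ we get
\begin{equation}
\label{esizes}
p>M,\qquad p\ge nY^{1-8\delta},\qquad m\le nY^{1+8\delta}.
\end{equation}
Also, $nY\lessapprox\#T_n$.

Let $t\in T_n$. Then~\eqref{ecoprime} holds and $p\nmid m$. We have $(\Delta_0/p)=-1$, because $-3\Delta_0n^2$ is a non-zero square modulo~$p$. The integer~$m$ is a norm from~$R$ and is prime to~$3$, so $m=|\alpha|^2$ for some $\alpha\equiv t\bmod\sqrt{-3}$. By~\eqref{ecoprime} the vector $\lambda(t,\alpha)$ is primitive. Replacing $(t,\alpha)$ by $(-t,-\alpha)$ if necessary, we obtain from Proposition~\ref{pdeuring} a singular modulus~$y_t$ of level~$n$ with
$$
\lambda_{y_t}=\lambda(t,\alpha),\qquad\nu_p(y_t)=3 .
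$$

Each~$\nu_p$ defines a linear form on~$\calV$. Put
$$
\calL_{\chi,n}=\frac1{3\,\#T_n}\sum_{t\in T_n}\bar\chi([y_t])\,\nu_p,
$$
where~$p$ is the prime attached to~$t$. Let~$A_\chi$ be the square matrix with entries
\begin{equation}
\label{ematrix}
\Bigl(\frac n{n'}\Bigr)^{3/2}\calL_{\chi,n}\bigl(e(\chi,n')\bigr)=\frac{(n/n')^{3/2}}{\#T_n}\sum_{(t,y')}\frac{\nu_p(y')}3\,\chi\bigl([y'][y_t]^{-1}\bigr)
\end{equation}
for $n,n'\le M$. Here $t\in T_n$, and~$y'$ runs over the singular moduli of level~$n'$ with $\nu_p(y')>0$. Since $p>M$, the results of Section~\ref{scommon} apply to each pair $y_t,y'$.

If $\sum_nw_ne(\chi,n)=0$ then $(n^{3/2}w_n)_n$ lies in the kernel of~$A_\chi$. Hence
\begin{equation}
\label{ekernel}
d(\chi,M)\le\dim\ker A_\chi .
\end{equation}
For each degenerate pair fix $\beta$ and~$\gera$ as in Proposition~\ref{pdegen}. The pairs with $\kappa=\Nm\gera=1$ are those with $y'=y_t$, and they contribute the identity matrix to~\eqref{ematrix}. Thus
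$$
A_\chi=I+U_\chi+S_\chi+G_\chi,
$$
where~$U_\chi$ collects the degenerate pairs with $\Nm\gera=1$ and $\kappa>1$, $S_\chi$ those with $\Nm\gera>1$, and~$G_\chi$ the non-degenerate pairs. We write $\|\cdot\|$ for the Euclidean norm and the corresponding operator norm, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\subsection{Degenerate pairs}

\begin{proposition}
\label{pUS}
We have $\|U_\chi+S_\chi\|\le0.95$ for all but $\lessapprox MY^{16\delta}$ characters~$\chi$.
\end{proposition}

\begin{proof}
In a degenerate pair $p\nmid m'=\kappa^2m$, so $\nu_p(y')=3$. For fixed~$\kappa$, a matrix supported on the positions $(n,\kappa n)$ has operator norm equal to the largest modulus of its entries.

By Proposition~\ref{pdegen}, the entry of~$U_\chi$ at $(n,\kappa n)$ is bounded by $\kappa^{-3/2}$ times the number of ideals of~$R$ of norm~$\kappa$. Summing over $\kappa\ge2$, we get
\begin{align*}
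\|U_\chi\|&\le\zeta(3/2)\,L\bigl(3/2,(-3/\cdot)\bigr)-1\\
&\le2.613\,(1-2^{-3/2}+4^{-3/2}-5^{-3/2}+7^{-3/2})-1<0.93 .
\end{align*}

The entry of~$S_\chi$ at $(n,\kappa n)$ is $\kappa^{-3/2}\Sigma_{n,\kappa}(\chi)$, where
$$
\Sigma_{n,\kappa}(\chi)=\sum_\gera W(\gera)\chi(\gera)
$$
and $W(\gera)\cdot\#T_n$ is the number of pairs attached to~$\gera$. If $W(\gera)\ne0$ then $a=\Nm\gera$ exceeds~$1$ and divides some~$m_0$. So~$a$ is squarefree and prime to~$\Delta_0$, and
$$
Y^{2\eta}\le a\le nY^{1+8\delta}.
$$
The condition $a\mid m$ implies $t^2\equiv N_0n^2\bmod a$, which leaves $\lessapprox nY/a+1$ values of~$t$. Each has $\lessapprox1$ partners~$y'$, since these are determined by ideals of~$R$ of norm~$\kappa a$. Therefore $W(\gera)\lessapprox1/a+1/(nY)$. Write $\Sigma_{n,\kappa}=\Sigma'+\Sigma''$, according as $a\le Y$ or $a>Y$. We have $W(\gera)\lessapprox1/a$ in~$\Sigma'$, and $W(\gera)\lessapprox Y^{8\delta}/a$ in~$\Sigma''$.

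Put $j=\lceil1/\eta\rceil$. By orthogonality, $\sum_\chi|\Sigma'(\chi)|^{2j}$ is~$h$ times the sum of $W(\gera_1)\cdots W(\gera_{2j})$ over the tuples for which $\gera_1\cdots\gera_j\bar\gera_{j+1}\cdots\bar\gera_{2j}$ is a principal ideal $\zeta\calO_{\Delta_0}$. Here $Y^2\le|\zeta|^2\le Y^{2j}$, and each~$\zeta$ arises from $\lessapprox1$ tuples. For $Z\ge Y^2$ the order~$\calO_{\Delta_0}$ has $O(Z/Y)$ elements of norm at most~$Z$. Hence
$$
\sum_\chi|\Sigma'(\chi)|^{2j}\lessapprox h\sum_{Y^2\le|\zeta|^2\le Y^{2j}}\frac1{|\zeta|^2}\lessapprox\frac hY\lessapprox1 .
$$
In~$\Sigma''$ a product of two ideals already has norm above~$Y^2$. So the same computation with $j=1$ gives $\sum_\chi|\Sigma''(\chi)|^2\lessapprox Y^{16\delta}$.

It follows that $|\Sigma_{n,\kappa}(\chi)|\le1/200$ for all but $\lessapprox Y^{16\delta}$ characters. There are $\lessapprox M$ pairs $(n,\kappa)$ with $\kappa n\le M$. Outside the union of their exceptional sets we have $\|S_\chi\|\le\zeta(3/2)/200<0.02$.
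\end{proof}

\subsection{Non-degenerate pairs}

\begin{proposition}
\label{pG}
We have $\sum_\chi\|G_\chi\|_\HS^2\lessapprox M^2Y^{32\delta}$.
\end{proposition}

\begin{proof}
Let $C_\sigma(n,n')$ be the number of non-degenerate pairs $(t,y')$ in~\eqref{ematrix} with $[y'][y_t]^{-1}=\sigma$. Proposition~\ref{pdeuring} gives $\nu_p(y')\lessapprox1$. By Parseval's identity,
\begin{equation}
\label{eparseval}
\sum_\chi\|G_\chi\|_\HS^2\lessapprox\frac h{Y^2}\sum_\sigma\sum_{n,n'\le M}\frac n{n'^3}\,C_\sigma(n,n')^2 .
\end{equation}
Fix~$\sigma$ and a dyadic box $M_1\le n<2M_1$, $M_2\le n'<2M_2$, and put $V=6M_2Y^{8\delta}$. To each pair counted in this box attach a map~$\gamma$ as in Proposition~\ref{ppair}, and call $\tau=(\gamma,m)$ the \textit{type} of the pair. By~\eqref{esizes} we have $|\gamma|^2\le(V/Y)Q_\sigma$. Comparing discriminants, we get $1\le|v|\le V$. Put
$$
q_\tau=|v|/\gcd(v,s,2m)\le V .
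$$

We claim that, for each~$q$,
\begin{equation}
\label{etypes}
\#\{\tau:q_\tau=q\}\lessapprox V .
\end{equation}
Indeed, $\gcd(v,s,2m)=2^ig$, where $i\le3$ and $g\mid m_0$. Then $v=\pm2^igq$, and for fixed $i,g$ Lemma~\ref{lmaps} leaves $\lessapprox V/g$ maps~$\gamma$. By~\eqref{epair}, the integer~$m$ divides $s^2-N_0v^2=4mm'$, which is positive and at most $Y^{O(1)}$. So~$\gamma$ leaves $\lessapprox1$ values of~$m$. Summing over~$i$ and $g\le V$, we obtain~\eqref{etypes}.

Let~$\calN_\tau$ be the set of points $(n,n')$ of the box at which the type~$\tau$ occurs. By~\eqref{epair} and~\eqref{etm},
\begin{equation}
\label{etp}
t=\frac{sn-2mn'}v,\qquad p=\frac{N_0n^2-t^2}{4m}.
\end{equation}
So~$\tau$ and $(n,n')$ determine $t$ and~$p$, and then $t'$ and~$m'$. This leaves $\lessapprox1$ choices for~$\alpha'$, and hence for~$y'$. Therefore
\begin{equation}
\label{esquare}
\sum_{n,n'}C_\sigma(n,n')^2\lessapprox\sum_{\tau,\tau^*}\#(\calN_\tau\cap\calN_{\tau^*}),
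\end{equation}
the first sum being over the box.

The first formula in~\eqref{etp} places~$\calN_\tau$ in a sublattice of~$\Z^2$ of index~$q_\tau$. The second shows that scaling $(n,n')$ by a rational number multiplies~$p$ by its square. Since~$p$ is prime, no two points of~$\calN_\tau$ are proportional. Thus $\calN_\tau\cap\calN_{\tau^*}$ consists of pairwise non-proportional points of a lattice of index at least $J=\lcm(q_\tau,q_{\tau^*})$. Order these points by slope. Two consecutive ones form with the origin a triangle of area at least $J/2$. The triangles do not overlap and lie in $[0,2M_1]\times[0,2M_2]$. Hence
$$
\#(\calN_\tau\cap\calN_{\tau^*})\le1+8M_1M_2/J .
$$
By~\eqref{etypes} and the estimate $\sum_{q,q^*\le V}1/\lcm(q,q^*)\ll(\log2V)^3$, the right-hand side of~\eqref{esquare} is
$$
\lessapprox V^4+M_1M_2V^2\ll Y^{32\delta}M_2^3(M_1+M_2).
$$
After summation over~$\sigma$, the box contributes to~\eqref{eparseval} an amount
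$$
\lessapprox\frac{h^2}{Y^2}\,Y^{32\delta}M_1(M_1+M_2)\lessapprox M^2Y^{32\delta}.
$$
There are $\lessapprox1$ boxes, and the result follows.
\end{proof}

\subsection{Completing the proof}

We use the well-known principle that a matrix close to the identity in mean square has almost full rank; see, for instance,~\cite{Al09}. Let $\|U_\chi+S_\chi\|\le0.95$. Every $w\in\ker A_\chi$ satisfies
$$
\|G_\chi w\|=\|(I+U_\chi+S_\chi)w\|\ge\|w\|/20 .
$$
Applying this to an orthonormal basis of the kernel, we get $\dim\ker A_\chi\le400\|G_\chi\|_\HS^2$. For the other characters we use $d(\chi,M)\le M$. Now~\eqref{ekernel} and Propositions~\ref{pUS} and~\ref{pG} give
$$
\sum_\chi d(\chi,M)\lessapprox M^2Y^{32\delta}.
$$
Since $32\delta<2\eps$ and $Y^2=|\Delta_0|$, this proves Theorem~\ref{thtower}. \qed

\section{Proof of Theorem~\ref{thmain}}
\label{smain}

We assume only that $x_1^{m_1}\cdots x_k^{m_k}\in\Gamma$. Theorem~\ref{thzero} has two consequences for us. First, by Lemma~\ref{lbalanced}, the hypothesis of Theorem~\ref{thtower} holds once~$|\Delta_0|$ is large. As~\eqref{etower} is trivial for bounded~$\Delta_0$, it holds for every $\Delta_0\ne-3$. Second, the absence of real zeros near~$1$ gives $L(1,(D/\cdot))\gg1/\log|D|$, by the classical theorem of Hecke and Landau. Together with $h(Df^2)\ge h(D)\ph(f)/3$, this yields the effective bound
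\begin{equation}
\label{ehlower}
h(\Delta)\gg_\eps|\Delta|^{1/2-\eps}.
\end{equation}

Put $\mu(x_i)=m_i$, and $\mu=0$ elsewhere. The restriction of~$\mu$ to the singular moduli of discriminant~$\Delta$ is a function~$\mu_\Delta$ on $\Cl(\Delta)$ supported on~$r$ points. Let~$E$ be the set of characters at which its Fourier transform is non-zero. Parseval's identity and the Cauchy--Schwarz inequality give $h(\Delta)\|\mu_\Delta\|^2\le\#E\cdot r\|\mu_\Delta\|^2$. This is the uncertainty inequality~\cite{DS89}
\begin{equation}
\label{euncert}
\#E\ge h(\Delta)/r .
\end{equation}

We now bound~$\#E$ from above. At most $2^{\omega(\Delta)}$ characters in~$E$ are real. Any other one comes from a primitive non-real character~$\chi$ of $\Cl(\Delta/n^2)$, for some $n\mid f$, and $\hat\mu(\chi,n)\ne0$. Since~$|\Delta|$ is maximal, $\hat\mu(\chi,n')=0$ for $n'>n$. So Proposition~\ref{pproj} provides a non-trivial relation among $e(\chi,1),\ldots,e(\chi,n)$, and $d(\chi,n)\ge1$. By~\eqref{etower} and~\eqref{eclass}, the number of such~$\chi$ for a given~$n$ is
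$$
\ll_\eps|\Delta|^\eps\min\{n^2,\ |\Delta|^{1/2}/n\}\le|\Delta|^\eps\min\{f^2,\ |\Delta|^{1/3}\}.
$$
Summing over $n\mid f$ and using~\eqref{ehlower} and~\eqref{euncert}, we obtain
$$
|\Delta|^{1/2-3\eps}\ll_\eps r\min\{f^2,\ |\Delta|^{1/3}\}.
$$
As~$\eps$ is arbitrary, this proves Theorem~\ref{thmain}. \qed

\begin{remark}
The proof needs~$|\Delta|$ to be maximal only among the discriminants of the~$x_i$ having the same CM field as~$\Delta$.
\end{remark}

\begin{remark}
\label{rclassical}
Without Theorem~\ref{thzero}, one can use Siegel's theorem for~\eqref{ehlower}, and item~\ref{imost} of Lemma~\ref{lbalanced} for the fields with $|D|>X^\eps$. The inequality of Theorem~\ref{thmain} then follows, with a non-effective constant, for all $|\Delta|\le X$ whose CM field lies outside a set of $O_\eps(X^\eps)$ fields.
\end{remark}

\section{Proof of Theorem~\ref{thrank}}
\label{srank}

Theorem~\ref{thzero} is not used in this section.

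\subsection{The upper bound}

We bound the rank of the larger lattice of those $\mu\colon\calJ(X)\to\Z$ for which $\prod_xx^{\mu(x)}\in\Gamma$. By Fourier inversion on each class group, a complex function on $\calJ(X)$ is determined by the numbers $\hat\mu(\chi,n)$, where~$\chi$ is a primitive character of some $\Cl(\Delta_0)$ and $n\le(X/|\Delta_0|)^{1/2}$. We count how many of these coordinates remain free.

The coordinates with real~$\chi$ number at most $\sum_{|\Delta|\le X}2^{\omega(\Delta)}\ll X\log X$.

Take~$\eta$ from Theorem~\ref{thtower}. Call~$D$ exceptional if $|D|\le X^\eps$, or if it is excluded in item~\ref{imost} of Lemma~\ref{lbalanced}. There are $O_\eps(X^\eps)$ exceptional~$D$. By~\eqref{eclass}, each accounts for
$$
\sum_{f^2\le X/|D|}h(Df^2)\ll X\log X
$$
coordinates.

For each remaining~$\chi$, Proposition~\ref{pproj} confines the vector $(\hat\mu(\chi,n))_n$ to a space of dimension $d\bigl(\chi,(X/|\Delta_0|)^{1/2}\bigr)$. Theorem~\ref{thtower} applies, because $X^\eps\le3|\Delta_0|n^2\le3X$. So these dimensions add up to
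$$
\ll_\eps\sum_{|\Delta_0|\le X}\frac X{|\Delta_0|}\,|\Delta_0|^\eps\ll_\eps X^{1+\eps}.
$$
Altogether the rank is $O_\eps(X^{1+\eps}\log X)$, for every $\eps>0$.

\subsection{The lower bound}

Consider the Galois-equivariant linear map
$$
\Q^{\calJ(X)}\to\bar\Q^\times\otimes\Q,\qquad\mu\mapsto\sum_xx\otimes\mu(x).
$$
The dimension of its kernel is the rank of the lattice of products equal to~$1$.

Let $d\equiv1\bmod4$ be squarefree, with $1<d\le(\log X)^{1/2}$, and let~$\psi_d$ be the Galois character of $\Q(\sqrt d)$. Let~$\Delta$ be divisible by~$d$, and let~$x$ be a real singular modulus of discriminant~$\Delta$. By genus theory $\sqrt d\in\Q(\sqrt\Delta,x)$. The real elements of this field form $\Q(x)$, so $\sqrt d\in\Q(x)$. Hence~$\psi_d$ occurs in the permutation representation on the conjugates of~$x$. It follows that the $\psi_d$-isotypic part of $\Q^{\calJ(X)}$ has dimension at least $X/(2d)-O(1)$.

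By Corollary~\ref{csmall}, this part is mapped into the span of the $S$-units of $\Q(\sqrt d)$, where~$S$ consists of the primes up to~$3X$. That span has dimension $O(X/\log X)$. The isotypic parts for different~$d$ are independent, so the kernel has dimension at least
$$
\sum_d\Bigl(\frac X{2d}-O\Bigl(\frac X{\log X}\Bigr)\Bigr)\gg X\log\log X .
$$
This completes the proof of Theorem~\ref{thrank}. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Al09}
N.~Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

\bibitem{BGT26}
Yu.~Bilu, S.~Gun and E.~Tron, \emph{Effective multiplicative independence of three singular moduli}, Algebra Number Theory \textbf{20} (2026), no.~6; arXiv:2207.05183.

\bibitem{BHK20}
Yu.~Bilu, P.~Habegger and L.~K\"uhne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. (2020); arXiv:1805.07167.

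\bibitem{BK20}
Yu.~Bilu and L.~K\"uhne, \emph{Linear equations in singular moduli}, Int. Math. Res. Not. (2020); arXiv:1712.04027.

\bibitem{Co13}
D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{Da00}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{DS89}
D.~L. Donoho and P.~B. Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem{Fo20}
G.~Fowler, \emph{Triples of singular moduli with rational product}, Int. J. Number Theory \textbf{16} (2020); arXiv:2005.04164.

\bibitem{Fo23}
G.~Fowler, \emph{Equations in three singular moduli: the equal exponent case}, J. Number Theory \textbf{243} (2023), 256--297.

\bibitem{Fo26}
G.~Fowler, \emph{A uniform effective Andr\'e--Oort result}, arXiv:2609.18934.

\bibitem{FI10}
J.~Friedlander and H.~Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc., 2010.

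\bibitem{Gr86}
B.~H. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986), 321--326.

\bibitem{GZ85}
B.~H. Gross and D.~B. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. \textbf{355} (1985), 191--220.

\bibitem{HR74}
H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{HMR24}
S.~Herrero, R.~Menares and J.~Rivera-Letelier, \emph{There are at most finitely many singular moduli that are $S$-units}, Compos. Math. \textbf{160} (2024).

\bibitem{Iw72}
H.~Iwaniec, \emph{Primes of the type $\ph(x,y)+A$ where $\ph$ is a quadratic form}, Acta Arith. \textbf{21} (1972), 203--234.

\bibitem{Iw76}
H.~Iwaniec, \emph{The half dimensional sieve}, Acta Arith. \textbf{29} (1976), 69--95.

\bibitem{IK04}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{La87}
S.~Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

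\bibitem{LV15}
K.~Lauter and B.~Viray, \emph{On singular moduli for arbitrary discriminants}, Int. Math. Res. Not. (2015); arXiv:1206.6942.

\bibitem{Li21}
Y.~Li, \emph{Singular units and isogenies between CM elliptic curves}, Compos. Math. \textbf{157} (2021).

\bibitem{OA26}
OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{PT17}
J.~Pila and J.~Tsimerman, \emph{Multiplicative relations among singular moduli}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1357--1382.

\bibitem{Ri19}
A.~Riffaut, \emph{Equations with powers of singular moduli}, Int. J. Number Theory \textbf{15} (2019); arXiv:1710.03547.

\end{thebibliography}
}

\end{document}
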